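\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\CC}{\mathbb C}\newcommand{\ZZ}{\mathbb Z}\newcommand{\NN}{\mathbb N}
\newcommand{\LL}{\mathbb L}\newcommand{\KK}{\mathbb K}\newcommand{\bS}{\mathbb S}
\newcommand{\EE}{\mathbb E}\newcommand{\XX}{\mathbb X}
\newcommand{\calA}{\mathcal A}\newcommand{\calB}{\mathcal B}\newcommand{\calC}{\mathcal C}
\newcommand{\calQ}{\mathcal Q}
\newcommand{\wh}{\widehat}\newcommand{\sh}{\mathrm{sh}}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\rk}{rk}\DeclareMathOperator{\im}{im}\DeclareMathOperator{\Li}{Li}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}

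\title[Wall-crossing in all strata]{Wall-crossing formulas in all strata of quadratic differentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a refined wall-crossing formula for the saddle connections and cylinders of an arbitrary meromorphic quadratic differential. Zeros and poles may have any order, the area may be finite or infinite, and no genericity is assumed. The twisted torus is replaced by an algebra that records in which sectors at the cone points the trajectories end. We also determine how the formula passes from one stratum to another when zeros collide. For simple zeros the classical limit is the Kontsevich--Soibelman formula in the form proved by Horn and M\"oller, including the cases of simple poles and of finite area.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

When a half-translation surface is deformed, a saddle connection breaks as soon as a cone point crosses it, and new ones arise by the reverse process. The wall-crossing formula of Kontsevich and Soibelman \cite{KS08} organizes all these changes into the constancy of one ordered product. Horn and M\"oller \cite[Theorem~1.1]{HM25} prove it by means of spectral networks under four hypotheses: the zeros are simple, there are no simple poles, the area is infinite, and the two surfaces being compared have \emph{rank one}, meaning that parallel saddle connections have proportional hat-homology classes.

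The purpose of this paper is to remove all four hypotheses, to refine the formula by a quantum parameter, and to extend it to deformations that leave the stratum. We state the results first and then compare them with earlier work.

\medskip
\paragraph{\textbf{The setup and the main theorem}}
Let $q\neq0$ be a meromorphic quadratic differential on a compact Riemann surface~$X$. Its \emph{cone points} are the zeros, the simple poles, and possibly some marked regular points. We assume that there is at least one. After rotating~$q$, an acute sector becomes a compact interval of directions $\Delta\subset(-\pi/2,\pi/2)$.

The vertical directions divide a cone point of angle $n\pi$ into $n$ sectors, which we call \emph{prongs}. We write $p^+$ for the prong that follows $p$ counterclockwise. Let $\Lambda$ be the hat-homology group of paths that avoid the cone points, except that they may end in a prong. As explained in Section~\ref{sec:lattice}, it comes with
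\begin{itemize}
\item linear functions $\gamma\mapsto\gamma_p$ that count the ends in the prong~$p$,
\item the classes $\kappa_p$ of the small arcs from $p$ to $p^+$,
\item an integral, one-sided intersection form $(\cdot,\cdot)$,
\item a central charge $Z:\Lambda\to\CC$, whose real part $w$ we call the \emph{width}.
\end{itemize}
Non-vertical saddle connections $e$ and cylinders $C$ have classes $\wh e$ and $\wh C$ in the monoid $\Lambda^+=\{\gamma:\gamma_p\geq0\text{ for all }p\}$. Let $\calA$ be the monoid algebra of $\Lambda^+$ over the field $\CC(\LL)$, with basis $x^\gamma$. Besides its commutative product, written by juxtaposition, it has the associative product
\begin{equation}\label{eq:star}
x^\alpha\star x^\beta=\LL^{-(\alpha,\beta)}\,x^{\alpha+\beta}\prod_p\ \sum_{r\geq0}N_r(\alpha_p,\beta_{p^+})\,x^{-r\kappa_p}.
\end{equation}
Here $N_r(a,b)=\binom ar_{\!\LL}\prod_{i=0}^{r-1}(\LL^b-\LL^i)$ is the number of $a\times b$ matrices of rank $r$ over a field with $\LL$ elements. Put $(\LL)_d=\prod_{i=1}^d(1-\LL^i)$ and $\phi(x)=\sum_{d\geq0}x^d/(\LL)_d$. To any non-vertical direction $\theta$ we assign
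\begin{equation}\label{eq:K}
\KK_\theta=\prod_{e}\phi(x^{\wh e})\,\prod_{C}\bigl(1-x^{\wh C}\bigr),
\end{equation}
where $e$ and $C$ run over the saddle connections and the maximal cylinders in direction~$\theta$. The products in \eqref{eq:K} are the commutative ones. Finally, $\bS_\Delta(q)$ denotes the $\star$-product of the $\KK_\theta$ for $\theta\in\Delta$ in clockwise order, that is, with $\theta$ decreasing from left to right.

\begin{theorem}\label{thm:main}
Let $(X_t,q_t)$, $t\in[0,1]$, be a path in any stratum of quadratic differentials, and identify the lattices $\Lambda$ along it. Let $\gamma\in\Lambda^+$, and suppose that no $q_t$ has a saddle connection $e$ with direction in $\partial\Delta$ and $w_t(\wh e)\leq w_t(\gamma)$. Then the coefficient of $x^\gamma$ in $\bS_\Delta(q_t)$ does not depend on~$t$. In particular, if the directions in $\partial\Delta$ are saddle-free for all~$t$, then
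\[\bS_\Delta(q_0)=\bS_\Delta(q_1).\]
\end{theorem}

For finite area, saddle-free boundary directions are a severe restriction on the path, see \cite[Section~6.4]{HM25}. The hypothesis for a single coefficient, by contrast, is an open condition.

\medskip
\paragraph{\textbf{Colliding zeros}}
Now let the zeros move freely, keeping only the orders of the poles of order $\geq2$ fixed. For $q$ close to $q_0$, each cone point of $q_0$ splits into a cluster of cone points of~$q$. We call the saddle connections inside the clusters \emph{short}. If none of them is vertical, those crossing a single vertical strip form a forest~$T$, and there is a natural map $\iota:\Lambda(q_0)\to\Lambda(q)$, see Section~\ref{sec:clusters}. We set $\iota(x^\gamma)=x^{\iota\gamma}$.

Let $\bS^\sh_{>\Delta}$ and $\bS^\sh_{<\Delta}$ be the clockwise $\star$-products over the directions in $(-\pi/2,\pi/2)$ above and below~$\Delta$, where only the short saddle connections are kept in \eqref{eq:K}. The subscript $\leq L$ denotes the sum of the terms of width at most~$L$.

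\begin{theorem}\label{thm:collide}
Let $L>0$ and suppose that $q_0$ has no saddle connection of width $\leq L$ with direction in~$\partial\Delta$. Then every $q$ sufficiently close to $q_0$ without short vertical saddle connections satisfies
\[
\bS^\sh_{>\Delta}\star\bS_\Delta(q)\star\bS^\sh_{<\Delta}\ \equiv\ \iota\bigl(\bS_\Delta(q_0)_{\leq L}\bigr)\prod_{s\in T}\phi(x^{\wh s})
\]
modulo terms whose width on $q$ exceeds~$L$.
\end{theorem}

Thus the product on the larger stratum is determined by the product on the smaller one and the finitely many short saddle connections. Theorem~\ref{thm:main} follows from the case $T=\emptyset$.

\medskip
\paragraph{\textbf{The classical limit and the twisted torus}}
At $\LL=1$ the two products agree, and the $\star$-commutator divided by $1-\LL$ becomes the Poisson bracket
\begin{equation}\label{eq:poisson}
\{x^\alpha,x^\beta\}=x^{\alpha+\beta}\Bigl((\alpha,\beta)-(\beta,\alpha)-\sum_p(\alpha_p\beta_{p^+}-\alpha_{p^+}\beta_p)\,x^{-\kappa_p}\Bigr).
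\end{equation}

\begin{corollary}\label{cor:classical}
\leavevmode
\begin{itemize}
\item[i)] The coefficients of $(1-\LL)\log_\star\KK_\theta$ are regular at $\LL=1$. Let $H_\theta$ be the value there. Then Theorem~\ref{thm:main} holds for the logarithm of the clockwise product of the $\exp(H_\theta)$, formed with the Baker--Campbell--Hausdorff formula for \eqref{eq:poisson}.
\item[ii)] Suppose that all cone points are simple zeros or simple poles. Then there is a homomorphism from $(\calA,\star)$ to the quantum torus of the usual hat-homology lattice~$\Gamma$. Its classical limit maps to the functions on the twisted torus, and Theorem~\ref{thm:main} and~i) hold for the images. For a rank one direction the image of $H_\theta$ is $-\sum_{\gamma}\Omega(\gamma)\Li_2(y_\gamma)$. Here a non-closed saddle connection with $j$ ends at simple poles contributes $2^j$ to the invariant $\Omega$ of its class, and each boundary component of a cylinder contributes~$-1$.
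\end{itemize}
\end{corollary}

Part ii) contains \cite[Theorem~1.1]{HM25} and gives \cite[Proposition~1.2]{HM25} without its hypothesis on path liftings. A formula of the same shape on the twisted torus already fails for a triple zero, see Example~\ref{ex:triple}.

\medskip
\paragraph{\textbf{Earlier approaches}}
The formula for quadratic differentials originates in the work of Gaiotto, Moore and Neitzke \cite{GMN13}. Allegretti \cite{All20} derived it using Fock--Goncharov coordinates. The Donaldson--Thomas approach starts from the correspondence of Bridgeland and Smith \cite{BS15}. Along these lines Haiden \cite{Hai21} (finite area) and Kidwai and Williams \cite{KW24} (infinite area) computed the refined invariants, allowing simple poles. Their results give the refined formula for generic differentials with simple zeros, so in that case only our proof is new. The sequel \cite{HM26} of \cite{HM25} treats abelianization for zeros of any order, but its wall-crossing statement again assumes simple zeros and rank one.

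For general strata, Haiden, Katzarkov and Kontsevich \cite{HKK17} construct stability conditions on Fukaya categories of surfaces whose stable objects are the finite-length geodesics. These categories are not 3-Calabi--Yau, so the integration map of \cite{KS08} does not apply. Collisions of zeros were related to quotient categories in \cite{BMQS24}. We are not aware of earlier versions of Theorem~\ref{thm:main} for zeros of arbitrary order, of the expression \eqref{eq:K} for arbitrary directions, or of Theorem~\ref{thm:collide}.

\medskip
\paragraph{\textbf{Method of proof}}
After a small deformation, the trajectories of bounded length in a narrow sector stay near one graph of parallel saddle connections (Section~\ref{sec:deform}). The rest of the surface, and in particular its area, plays no role. These trajectories are the stable representations of a gentle algebra attached to the graph (Section~\ref{sec:reps}). This is a local form of the correspondence in \cite{HKK17}, and we prove what we need directly. Strings and bands were also used for one of the configurations in \cite{KW24}.

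We then follow Reineke \cite{Rei03} and integrate the Harder--Narasimhan identity over a finite field. The new ingredient is the target $(\calA,\star)$ of the integration (Section~\ref{sec:algebra}). Near each cone point it is modeled on Hall algebras of periodic complexes as in \cite{Bri13}, and \eqref{eq:poisson} was suggested by the Flaschka--Newell bracket on Stokes multipliers \cite{FN82}. Neither potentials nor vanishing cycles are needed.

\medskip
\paragraph{\textbf{Outlook}}
We do not treat degenerations in which a zero is absorbed by a pole of order $\geq2$, or in which $X$ acquires a node. In general the short saddle connections then form graphs with cycles, and it would be interesting to extend Theorem~\ref{thm:collide} to them.

\section{Preliminaries}

This section fixes notation and constructs the lattice $\Lambda$. For background on trajectories we refer to \cite{Str84,BS15}.

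\subsection{Quadratic differentials}\label{sec:qd}

Fix a genus, a number of marked points, and a list of pole orders $\geq2$. Let $\calQ$ be the space of non-zero quadratic differentials $(X,q)$ with poles of these orders, at most simple poles at the marked points, and no other poles. The marked points and the higher order poles are pairwise distinct. The cone points are the zeros and the marked points, and a cone point $z$ of order $m$ has angle $n_z\pi$ with $n_z=m+2$. A \emph{stratum} is the locus where the orders of all cone points are prescribed.

We work in local families. Nearby surfaces are identified by diffeomorphisms that respect marked points and poles and are holomorphic near the cone points. As $q\to q_0$, the flat distance functions converge locally uniformly away from the higher order poles, and the flat charts converge smoothly away from cone points and poles.

A \emph{saddle connection} is a geodesic segment between cone points with no cone point in its interior. A \emph{cylinder} is a maximal family of closed trajectories avoiding the cone points. It has two boundary components made of saddle connections, or only one if it surrounds a double pole. There are finitely many saddle connections and cylinders in a given direction, and finitely many of bounded length.

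\subsection{Hat-homology relative to the prongs}\label{sec:lattice}

Let $\XX$ be obtained from $X$ by removing the higher order poles and taking the real oriented blowup at the cone points. Let $\pi:\Sigma\to\XX$ be the double cover on which $\pi^*q=\lambda^2$. It may be disconnected. The prongs are the open arcs of $\partial\XX$ between consecutive vertical directions. Let $P$ be their union. A prong $p$ has two lifts $p^{\rm out}$ and $p^{\rm in}$, according to whether $\operatorname{Re}\lambda$ is positive or negative on the vectors pointing away from the cone point. We define
\[
\Lambda=H_1(\Sigma,\pi^{-1}P;\ZZ)^-,\qquad \partial\gamma=\sum_p\gamma_p\,(p^{\rm in}-p^{\rm out}),\qquad Z(\gamma)=\frac12\int_\gamma\lambda,
\]
where the minus sign denotes the anti-invariant part for the deck involution.

The class of a non-vertical saddle connection or closed trajectory is the sum of its two lifts, oriented so that $\operatorname{Re}\lambda>0$. Thus $Z(\wh e)$ is the holonomy vector of $e$ in the right half-plane, and $\wh e_p$ is the number of ends of $e$ in~$p$. The \emph{corner}~$p$ is the boundary arc that runs counterclockwise from $p$ to $p^+$ through one vertical direction. Its class $\kappa_p$ is the sum of its two lifts, each oriented from the outgoing to the incoming end. Hence $Z(\kappa_p)=0$ and $(\kappa_p)_{p'}=\delta_{p,p'}+\delta_{p^+,p'}$.

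For $\alpha,\beta\in\Lambda$ choose representatives such that in each lifted prong the ends of $\beta$ lie clockwise from those of~$\alpha$. We let $(\alpha,\beta)$ be half of their intersection number. The data $\Lambda$, $\gamma_p$, $\kappa_p$ and $(\cdot,\cdot)$ are locally constant on a stratum.

An \emph{admissible graph} is a finite set of non-vertical saddle connections with pairwise disjoint interiors and with at most one end in each prong. A prong that contains no end is \emph{free}.

\begin{lemma}\label{le:form}
The form $(\cdot,\cdot)$ is integral and satisfies
\begin{equation}\label{eq:kappa}
(\gamma,\kappa_p)=\gamma_p,\qquad(\kappa_p,\gamma)=\gamma_{p^+}.
\end{equation}
For edges $e,e'$ of an admissible graph, $(\wh e,\wh e')=\delta_{e,e'}$.
\end{lemma}

\begin{proof}
The pair $(\XX,P)$ is homotopy equivalent to a graph relative to its vertices. So $\Lambda$ is generated by anti-invariant lifts of arcs. A crossing of two arcs lifts to two crossings of the same sign, which gives integrality.

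In $(\gamma,\kappa_p)$ the corner crosses the ends of $\gamma$ in $p$ and stops before those in~$p^+$. In $p^{\rm out}$ these ends point radially outward and $\kappa_p$ points counterclockwise, so the sign is positive. In $(\kappa_p,\gamma)$ the corner crosses only the ends in~$p^+$. In the outgoing lift of $p^+$ it points clockwise, so the sign is again positive.

Distinct edges are disjoint. Moving both ends of $e$ clockwise gives a copy that crosses $e$ once, from right to left, and therefore $(\wh e,\wh e)=1$.
\end{proof}

\section{The algebra and its formal completion}\label{sec:algebra}

In this section we interpret \eqref{eq:star} as a count of extensions of complexes. This proves associativity and is the basis for the computations that follow.

Whenever a finite field $k$ is in use, we specialize $\LL$ to $|k|$. All coefficients that we meet are rational functions with poles only at zero and at roots of unity. An identity between them that holds for every $k$ therefore holds in $\CC(\LL)$.

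\subsection{Periodic complexes}

A \emph{complex} $M$ consists of finite-dimensional $k$-vector spaces $M_p$ and maps $d_p:M_p\to M_{p^+}$ with $d_{p^+}d_p=0$. Put $\kappa(M)=\sum_p\rk(d_p)\kappa_p$. If $a\in\Lambda$ satisfies $a_p=\dim M_p$ for all~$p$, then $(a-\kappa(M))_p$ is the dimension of the cohomology $H_p(M)$, and we define
\[[a,M]=x^{a-\kappa(M)}\in\calA.\]
For complexes $M,N$ let $\Xi(M,N)$ be the space of families $\xi_p:M_p\to N_{p^+}$ with $d\xi+\xi d=0$. Each $\xi$ defines a complex $E_\xi=M\oplus N$ with $d(m,n)=(dm,\,dn+\xi m)$.

\begin{lemma}\label{le:product}
We have $[a,M]\star[b,N]=\LL^{-(a,b)}\sum_{\xi\in\Xi(M,N)}[a+b,E_\xi]$.
\end{lemma}

\begin{proof}
Let $r_p$ and $r'_p$ be the ranks of $d_p$ on $M$ and~$N$, and put $\alpha=a-\kappa(M)$ and $\beta=b-\kappa(N)$. The family $\xi$ induces maps $\bar\xi_p:H_p(M)\to H_{p^+}(N)$. A cocycle of $M$ lifts to a cocycle of $E_\xi$ exactly if $\bar\xi$ kills its class. So $d_p$ has rank $r_p+r'_p+\rk\bar\xi_p$ on~$E_\xi$.

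Split $M_p$ into the coboundaries, a copy of $H_p(M)$, and a complement of the cocycles. To give $\xi$ is to give arbitrary maps from the complements to $N_{p^+}$ and arbitrary maps from $H_p(M)$ to the cocycles in $N_{p^+}$. The values on coboundaries are then forced. Hence every $\bar\xi$ occurs, and the fibers of $\xi\mapsto\bar\xi$ have dimension
\[
\sum_p(r_pb_{p^+}+\alpha_pr'_p)=(\kappa(M),b)+(\alpha,\kappa(N))=(a,b)-(\alpha,\beta)
\]
by \eqref{eq:kappa}. The right hand side of the lemma thus equals
\begin{equation}\label{eq:starxi}
\LL^{-(\alpha,\beta)}\sum_{\bar\xi}x^{\alpha+\beta-\sum_p\rk(\bar\xi_p)\kappa_p},\qquad\bar\xi\in\bigoplus_p\Hom(k^{\alpha_p},k^{\beta_{p^+}}),
\end{equation}
and this is $x^\alpha\star x^\beta$.
\end{proof}

\begin{proposition}\label{prop:assoc}
The product $\star$ makes $\calA$ into an associative algebra with unit~$1$.
\end{proposition}

\begin{proof}
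By \eqref{eq:starxi} the product preserves $\calA$. Write $x^a=[a,A]$, $x^b=[b,B]$ and $x^c=[c,C]$ with zero differentials. Applying Lemma~\ref{le:product} twice, either bracketing of the triple product is $\LL^{-(a,b)-(a,c)-(b,c)}$ times the sum of $[a+b+c,E]$ over all strictly block triangular differentials on $E=A\oplus B\oplus C$.
\end{proof}

These proofs use only \eqref{eq:kappa} and the values $(\kappa_p)_{p'}$. They apply to any lattice with such data, and also to half-integral forms after adjoining $\LL^{1/2}$.

\subsection{The completion}

Let $\wh\calA$ be the space of formal sums $\sum c_\gamma x^\gamma$ with finitely many terms of width $\leq L$ for every~$L$. Since $w(\kappa_p)=0$, both products add widths and extend to~$\wh\calA$. On the sector $\Delta$ width and length are comparable, so the product $\bS_\Delta(q)$ converges in~$\wh\calA$. We will use the standard identities
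\begin{equation}\label{eq:phi}
\phi(x)=\exp\sum_{n\geq1}\frac{x^n}{n(1-\LL^n)},\qquad\phi(\LL x)=(1-x)\phi(x),
\end{equation}
and we write $\phi_Q$ for the series $\phi$ with $\LL$ replaced by~$Q$.

\section{Representations of graphs of saddle connections}\label{sec:reps}

Throughout this section $G$ is an admissible graph on $(X,q)$. Our goal is Proposition~\ref{prop:factor}, which factors the series
\[\KK_G=\prod_{e\in G}\phi(x^{\wh e})\]
into a clockwise $\star$-product.

\subsection{The integration map}

A \emph{representation} $M$ of $G$ consists of a finite-dimensional $k$-vector space $M_e$ for each edge, together with a differential on the following family: $M_p=M_e$ if $p$ contains an end of~$e$, and $M_p=0$ if $p$ is free. We require that all sufficiently long composites of the maps $d_p$ between the spaces $M_e$ vanish. These are the nilpotent modules over a quiver with vertex set~$G$, arrows $d_p$ and relations $d_{p^+}d_p=0$. We put
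\[\gamma(M)=\sum_e\dim(M_e)\,\wh e-\kappa(M)\in\Lambda^+.\]
The Hall algebra consists of the functions on isomorphism classes of representations, with the product $(f*g)(E)=\sum_{N\subset E}f(E/N)g(N)$. We define
\[I(f)=\sum_M\frac{f(M)}{|\Aut M|}\,x^{\gamma(M)}\in\wh\calA.\]

\begin{proposition}\label{prop:I}
The map $I$ satisfies $I(f*g)=I(f)\star I(g)$.
\end{proposition}

\begin{proof}
Write $m_e=\dim M_e$ and $n_e=\dim N_e$. The groupoid of extensions $0\to N\to E\to M\to0$ is the quotient of $\Xi(M,N)$ by the group $\bigoplus_e\Hom(M_e,N_e)$ of changes of splitting. Therefore
\[
I(f*g)=\sum_{M,N}\frac{f(M)g(N)}{|\Aut M|\,|\Aut N|}\,\LL^{-\sum_em_en_e}\sum_{\xi\in\Xi(M,N)}x^{\gamma(E_\xi)}.
\]
By Lemma~\ref{le:form} we have $\sum m_en_e=(\sum m_e\wh e,\sum n_e\wh e)$. Now apply Lemma~\ref{le:product}.
\end{proof}

\subsection{Words and stable representations}

A \emph{word} is a sequence $u=e_1\cdots e_m$ of $m\geq1$ oriented edges with a sign at each \emph{junction} $i=1,\dots,m-1$, subject to the following rule. Let $e_i$ arrive in the prong $p$ and let $e_{i+1}$ leave from the prong~$p'$. At a positive junction $p'=p^+$, and the word uses the corner~$p$. At a negative junction $p=(p')^+$, and the word uses the corner~$p'$. The sign is extra information only at cone points with $n_z\leq2$.

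A \emph{band} is a bi-infinite periodic sequence of this kind with junctions of both signs, and $m$ then denotes its minimal period. Words and bands are counted up to reversal and shift. The path that follows the edges and the corners has the class $\gamma(u)=\sum\wh e_i-\sum\kappa_p$, with one term $\kappa_p$ for each junction. For a band the sums run over one period.

The representation $M(u)$ of a word has a basis $b_i\in M_{e_i}$. The map $d_p$ of the corner at junction~$i$ sends $b_i$ to $b_{i+1}$ if the junction is positive, and $b_{i+1}$ to $b_i$ if it is negative. All other matrix entries vanish. For a band and a finite-dimensional $k[t^{\pm1}]$-module~$V$, the representation $M(u,V)$ has a copy of $V$ for each letter of a period. Its junctions act by the identity, except for one that acts by~$t$. Clearly $\gamma(M(u))=\gamma(u)$ and $\gamma(M(u,V))=\dim(V)\gamma(u)$.

A finite interval $e_{i+1}\cdots e_j$ of a word or band is a \emph{sub-interval} if the junction $i$ is positive or absent and the junction $j$ is negative or absent. It is a \emph{factor interval} if this holds with the opposite signs. Modulo long paths our quiver with relations is a string algebra, so the following results apply.
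\begin{itemize}
\item[(a)] \cite[Section~3]{BR87} The $M(u)$ and the $M(u,V)$ with $V$ indecomposable form a complete, irredundant list of the indecomposable representations.
\item[(b)] \cite{CB89,Kra91} For $N$ and $M$ in this list, $\Hom(N,M)$ is spanned by maps of two kinds. A map of the first kind identifies a factor interval of $N$ with a sub-interval of~$M$, up to reversal. The second kind occurs if $N=M(u,V)$ and $M=M(u,V')$ for the same band, and is induced by $\Hom_{k[t^{\pm1}]}(V,V')$.
\end{itemize}
Statement (b) can be checked after extending scalars, so it holds over every field.

The \emph{direction} of $M\neq0$ is $\arg Z(\gamma(M))\in(-\pi/2,\pi/2)$, and similarly for words and bands. We call $M$ \emph{stable} (resp.\ \emph{semistable}) if all proper non-zero subrepresentations have smaller (resp.\ not larger) direction.

Develop $u$ into the polygonal line with vertices $z_0=0$ and $z_i=z_{i-1}+Z(\wh e_i)$. We call $u$ \emph{straight} if there is a line $\ell$ such that $z_i$ lies strictly above $\ell$ for each positive junction and strictly below $\ell$ for each negative one. For a word $\ell$ has to pass through $z_0$ and~$z_m$. For a band it has to be parallel to $z_m-z_0$.

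\begin{proposition}\label{prop:stable}
The stable representations are the $M(u)$ for straight words and the $M(u,V)$ for straight bands and simple~$V$. Their endomorphism fields are $k$ and $\End(V)$ respectively.
\end{proposition}

\begin{proof}
Take a line through $z_0$ and $z_m$, or parallel to $z_m-z_0$ for a band, and let $\tau_i$ be the signed vertical distance of $z_i$ above it. The direction of the interval $e_{i+1}\cdots e_j$ minus the direction of $u$ has the sign of $\tau_j-\tau_i$.

A stable representation is indecomposable, so it appears in~(a). In a word, the part after a positive junction $i$ spans a subrepresentation, and stability gives $\tau_i>0$. The part before a negative junction $j$ gives $\tau_j<0$ in the same way. In a band, the interval between a positive junction $i$ and a negative junction $j$ with $i<j<i+m$ spans a proper subrepresentation, so $\tau_j<\tau_i$. As $\tau$ is periodic, some parallel line separates the two kinds of vertices. Moreover $V$ is simple, since its submodules give subrepresentations of the same direction.

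Conversely, in a straight word or band every sub-interval has smaller direction than the whole and every factor interval has larger direction, unless the interval is the entire word. Suppose that $M$ is as in the statement but not stable. Among its proper non-zero subrepresentations of maximal direction choose one, $N$, of minimal dimension. Then $N$ is stable, hence as in the statement, and its direction is at least that of~$M$. So a map $N\to M$ of the first kind in (b) can only identify two entire words. A non-zero map of the second kind is an isomorphism. Either way $N\cong M$, which is absurd. The same reasoning for $N=M$ gives the endomorphisms.
\end{proof}

\subsection{The factorization}

\begin{proposition}\label{prop:factor}
We have $\KK_G^{\star-1}=I(\mathbf 1)$, where $\mathbf 1$ is the constant function. Moreover, $\KK_G$ is the clockwise $\star$-product over $\theta\in(-\pi/2,\pi/2)$ of the series
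\[
\prod_{u}\phi(x^{\gamma(u)})\prod_{u'}\bigl(1-x^{\gamma(u')}\bigr),
\]
where $u$ and $u'$ run over the straight words and the straight bands of direction~$\theta$.
\end{proposition}

\begin{proof}
The semistable representations of direction $\theta$ form, together with zero, an extension-closed abelian subcategory whose simple objects are the stable ones. Let $\mathbf 1_\theta$ be its characteristic function. Existence and uniqueness of Harder--Narasimhan filtrations say that $\mathbf 1$ is the $*$-product of the $\mathbf 1_\theta$ with $\theta$ increasing. So the inverse $\mu$ of $\mathbf 1$ is the clockwise product of the inverses $\mu_\theta$ of the~$\mathbf 1_\theta$.

The value $\mu_\theta(M)$ is the M\"obius number of the lattice of subobjects of $M$ in the subcategory. It vanishes unless $M=\bigoplus S^{d_S}$ is a sum of stable objects. In that case it equals $\prod_S(-1)^{d_S}Q_S^{d_S(d_S-1)/2}$ with $Q_S=|\End S|$, see \cite[Sections~3.9--3.10]{Sta12}. Since $\Aut M=\prod_S\GL_{d_S}(\End S)$, we obtain
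\[
\frac{\mu_\theta(M)}{|\Aut M|}=\prod_S\frac1{(Q_S)_{d_S}},\qquad\text{hence}\qquad I(\mu_\theta)=\prod_S\phi_{Q_S}(x^{\gamma(S)}).
\]
The same computation in the category of all representations, whose simple objects are one-dimensional, gives $I(\mu)=\KK_G$.

By Proposition~\ref{prop:stable} a straight word contributes $\phi(x^{\gamma(u)})$ to $I(\mu_\theta)$. A straight band contributes one factor for each monic irreducible polynomial $f\neq t$. With $y=x^{\gamma(u')}$, the logarithm of the product of these factors is
\[
\sum_{n\geq1}\frac{y^n}{n(1-\LL^n)}\sum_{\deg f\,\mid\,n}\deg f=-\sum_{n\geq1}\frac{y^n}n=\log(1-y),
\]
because the inner sum counts the $\LL^n-1$ units of the degree $n$ extension of~$k$. Proposition~\ref{prop:I} completes the proof.
\end{proof}

\begin{example}
Let $G=\{a,b\}$ with two corners leading from $a$ to~$b$, and let $a$ have the larger direction. Using each edge once, there are two straight words $c_1,c_2$ and one straight band~$C$. Denoting classes by the same letters, the proposition asserts in this degree that
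\[
\frac{x^{a+b}}{(1-\LL)^2}=\frac{x^a\star x^b}{(1-\LL)^2}+\frac{x^{c_1}+x^{c_2}}{1-\LL}-x^C.
\]
This agrees with $x^a\star x^b=x^{a+b}+(\LL-1)(x^{c_1}+x^{c_2})+(\LL-1)^2x^C$.
\end{example}

\section{Deformations of a quadratic differential}\label{sec:deform}

We fix $q_0\in\calQ$ and describe the trajectories of bounded width on nearby differentials $q\in\calQ$ by words. The symbol $o(1)$ refers to $q\to q_0$. A reader interested only in Theorem~\ref{thm:main} may take $T=\emptyset$ and skip Section~\ref{sec:contract}.

\subsection{Clusters}\label{sec:clusters}

Fix a small $\epsilon>0$. Around each cone point $z$ of $q_0$ take the polygon made of $n_z$ rectangles $[0,\epsilon]\times[-\epsilon,\epsilon]$, one in each prong. Replacing its sides by nearby horizontal and vertical segments of $q$ gives a right-angled polygon $D_z(q)$. Every cone point of $q$ lies in one of these polygons, and those in $D_z(q)$ form the \emph{cluster} of~$z$. A cluster is non-empty, contains at most one simple pole, and lies in a disc of diameter $o(1)$. A saddle connection is \emph{short} if it is contained in some $D_z(q)$.

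\begin{lemma}\label{le:cluster}
Short saddle connections have length $o(1)$, and $D_z(q)$ contains no closed trajectory. If no short saddle connection is vertical, then the vertical separatrices cut $D_z(q)$ into rectangles of two kinds.
\begin{itemize}
\item[i)] There are $n_z$ \emph{outer} rectangles, each with a cone point on one vertical side. Together with this point they converge to the $n_z$ rectangles of~$q_0$.
\item[ii)] Each \emph{inner} rectangle has one cone point on each vertical side, at distance $\epsilon+o(1)$ from top and bottom. The saddle connections that join these points form an admissible graph, which is a tree spanning the cluster.
\end{itemize}
\end{lemma}

\begin{proof}
If the cluster contains a simple pole, pass to the double cover of $D_z(q)$ branched there. In either case we have a flat disc with convex boundary and cone angles at least~$2\pi$, hence a CAT(0) space. Its local geodesics are shortest paths. This gives the first two claims and shows that all trajectories in $D_z(q)$ have bounded length.

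So every vertical separatrix ends on a horizontal side, and the complementary regions are rectangles. A vertical side of such a rectangle is either a side of $D_z(q)$ or consists of the two separatrices that bound a prong. Since the cluster is non-empty, no rectangle has two sides of the first type. A perpendicular from a cone point to a side of the polygon is a shortest path to that side, so it has length $\epsilon+o(1)$. This proves the metric statements. Finally, the disc $D_z(q)$ deformation retracts onto the graph in~ii), which is therefore a tree.
\end{proof}

From now on we assume that no short saddle connection is vertical, and we let $T$ be the union of these trees. The outer rectangles identify the free prongs of $T$ with the prongs of~$q_0$. Cutting the blowup of $q$ along $T$ gives the blowup of~$q_0$, and regluing induces $\iota:\Lambda(q_0)\to\Lambda(q)$. By construction $(\iota\gamma)_p$ equals $\gamma_p$ for free prongs and zero otherwise, and
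\begin{equation}\label{eq:iota}
(\iota\alpha,\iota\beta)=(\alpha,\beta),\qquad(\iota\gamma,\wh s)=(\wh s,\iota\gamma)=0\quad(s\in T).
\end{equation}
For each fixed $\gamma$ we have $Z_q(\iota\gamma)=Z_{q_0}(\gamma)+o(1)$.

The corner $p$ of $q_0$ becomes a path along the tree, which we call the \emph{side} starting at~$p$. It consists of corners $p=p_0,\dots,p_m$ and edges $s_1,\dots,s_m$, where $s_i$ leaves from $p_{i-1}^+$ and arrives in~$p_i$. It ends in the free prong $p_m^+$, the successor of $p$ on~$q_0$. Each corner of $q$ occurs exactly once on the sides, each edge of $T$ occurs exactly twice, and
\begin{equation}\label{eq:side}
\iota\kappa_p=\sum_{i=0}^m\kappa_{p_i}-\sum_{i=1}^m\wh s_i.
\end{equation}

\subsection{Trajectories as words}

\begin{proposition}\label{prop:words}
Let $L>0$ and let $\theta_0$ be an interior point of a compact interval $\Delta_0\subset(-\pi/2,\pi/2)$. Suppose that $q_0$ has no saddle connection of width $\leq L$ with direction in $\Delta_0\setminus\{\theta_0\}$. Let $G_0$ and $\calC_0$ be the sets of all saddle connections and all cylinders of $q_0$ in direction~$\theta_0$.

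For $q$ close to $q_0$ these persist, with classes $\iota\wh e$ and $\iota\wh C$, and $G=G_0\cup T$ is an admissible graph. Among objects of width $\leq L$ there are class-preserving bijections between
\begin{itemize}
\item[i)] straight words in $G$ and saddle connections of $q$ that are short or have direction in~$\Delta_0$,
\item[ii)] straight bands in $G$ and cylinders of $q$ with direction in $\Delta_0$ that are not in~$\calC_0$.
\end{itemize}
The short saddle connections correspond to the straight words in~$T$. All other objects in i) and ii) have direction $\theta_0+o(1)$.
\end{proposition}

\begin{proof}
The \emph{height} of a vector $ae^{i\theta_0}+ih$ with real $a,h$ is~$h$.

\emph{Step 1: boxes.} A \emph{box} around a non-vertical segment, its \emph{axis}, is an isometrically immersed parallelogram without cone points, swept out by the vertical segments of length $4\delta$ centered at the interior points of the axis. Choose $\delta<\epsilon/10$ so small that on $q_0$ there are boxes of twice this thickness around each $e\in G_0$, and around the initial segment of width $L+2$ of the ray of direction $\theta_0$ in each free prong of~$G_0$.

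Near the cone points on their axes these boxes lie in the rectangles of~$q_0$, which are approximated by the outer rectangles of~$q$. Elsewhere the flat charts converge. So on $q$ each $e\in G_0$ persists as a saddle connection with a box, and $G$ is admissible. Each free prong of $G$ has a box of width $L+1$ with axis of direction~$\theta_0$. The edges of $T$ have boxes inside their inner rectangles. Thus exactly one box starts in each prong of~$q$. The cylinders in $\calC_0$ persist as well, since any compact subcylinder does.

The \emph{slits} are the vertical segments of length $\delta$ issuing from the cone points of~$q$. They are disjoint away from their base points and correspond to the corners. The boxes starting in $p$ and $p^+$ are adjacent along the slit of the corner~$p$. A point of a box at vertical distance less than $\delta$ from the axis lies on no slit, since otherwise the box would contain a cone point.

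\emph{Step 2: from words to trajectories.} A word can reverse along an edge only at a simple pole. Each tree contains at most one simple pole, so a word in $T$ has at most $2|T|$ letters. The widths of the edges in $G_0$ are bounded below. Hence a word of width $\leq L$ has a bounded number of letters. Each letter has height $o(1)$, so
\begin{equation}\label{eq:flat}
\text{the absolute heights of the letters of such a word add up to }o(1).
\end{equation}

For a straight word or band, the line $\ell$ therefore stays within vertical distance $o(1)$ of the polygonal line. For a band this uses that there are vertices on both sides of~$\ell$. Stringing together the boxes of the letters maps $\ell$ to a saddle connection or a closed trajectory of class $\gamma(u)$. Indeed, passing below a vertex from left to right means turning counterclockwise around it, as a positive junction requires. The trajectory crosses the slits of the junctions and no others, so it determines~$u$. In particular the minimal period of a band corresponds to running once through the closed trajectory.

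For a band the possible lines $\ell$ fill an open strip with a vertex on each boundary line. So they sweep out a whole cylinder. It has height $o(1)$ and hence is not in~$\calC_0$. If $u$ is a word in~$T$, the saddle connection is short. Otherwise its width is bounded below, and by \eqref{eq:flat} its direction is $\theta_0+o(1)$. We have obtained injective maps in i) and~ii).

\emph{Step 3: from trajectories to words.} Every saddle connection in~i) has height $o(1)$. For short ones this is Lemma~\ref{le:cluster}. The others have bounded length, and any limit of them as $q\to q_0$ is a non-constant chain of parallel saddle connections of $q_0$ of width $\leq L$ with direction in~$\Delta_0$. So their directions tend to~$\theta_0$. A cylinder in~ii) has a saddle connection on its boundary that is not short, because $D_z(q)$ contains no closed trajectory. So its closed trajectories also have height $o(1)$.

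Let $c$ be a saddle connection in~i), or a closed trajectory in a cylinder in~ii) that starts on a slit within $\delta/4$ of the cone point. As long as $c$ stays within vertical distance $\delta$ of the axes, it passes from box to box through slits and spells a word of width $\leq L$. By \eqref{eq:flat} this distance is at most $\delta/4+o(1)$, so the process continues to the end of~$c$. Now $c$ ends at a cone point or on a slit, hence not inside a box. In particular it never enters the box of a free prong, which it could not leave. So $c$ spells a straight word, or a periodic sequence admitting a line as in the definition of straightness.

Suppose that all junctions of this sequence have the same sign. Deleting the letters in $T$ leaves a closed chain in $G_0$ with all angles equal to $\pi$ on one side. This is a boundary component of a cylinder $C\in\calC_0$. Pushing $c$ parallel to itself to distance $\delta$ from the axes gives a curve at distance $o(1)$ from a closed trajectory of $q_0$ in~$C$. So $c$ lies in the continuation of~$C$, a case excluded in~ii). Hence the sequence is a straight band.
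\end{proof}

\subsection{Contracting the forest}\label{sec:contract}

For $y$ in the algebra $\calA$ of $q_0$ we put $\Psi(y)=\KK_T\,\iota(y)$, using the commutative product.

\begin{proposition}\label{prop:contract}
We have $\Psi(y)\star\KK_T^{\star-1}\star\Psi(y')=\Psi(y\star y')$.
\end{proposition}

\begin{proof}
Take $y=x^\alpha$ and $y'=x^\beta$, and place $A_p=k^{\alpha_p}$ and $B_p=k^{\beta_p}$ at the free prongs of~$T$. For $n\in\NN^T$ write $\wh n=\sum n_s\wh s$, let $k^n$ be the corresponding $T$-graded vector space, and let $\GL_n$ be its automorphism group. Let $\mu(U)$ be the M\"obius number of the lattice of graded subspaces of~$U$. By Proposition~\ref{prop:factor} and its proof,
\[
\Psi(x^\alpha)=\sum_a\frac{\mu(k^a)}{|\GL_a|}\,[\iota\alpha+\wh a,\,A\oplus k^a],\qquad
\KK_T^{\star-1}=\sum_m\frac1{|\GL_m|}\sum_d\,[\wh m,(k^m,d)].
\]
The first complex has zero differential. In the second sum $d$ is any differential. Nilpotency is automatic, since a non-zero composite has to follow a side.

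Expand $\Psi(x^\beta)$ in the same way, with index~$b$, and multiply using Lemma~\ref{le:product}. By \eqref{eq:iota} the prefactor is $\LL^{-(\alpha,\beta)-a\cdot m-a\cdot b-m\cdot b}$. The number $\LL^{a\cdot m+a\cdot b+m\cdot b}|\GL_a||\GL_m||\GL_b|$ is the order of the stabilizer of a flag $U\subset W\subset V$ with successive quotients of dimensions $b,m,a$. So the left hand side of the proposition is
\begin{equation}\label{eq:triple}
\LL^{-(\alpha,\beta)}\sum_n\frac1{|\GL_n|}\sum_E\,[\iota\alpha+\iota\beta+\wh n,E]\sum_{U\subset W}\mu(U)\mu(V/W).
\end{equation}
Here $V=k^n$, and $E$ runs over the differentials on $A\oplus V\oplus B$ that vanish on $B$ and take values in $V\oplus B$. The flags satisfy $U\subset V^0$ and $W\supset V^1$, where $V^0_s$ is the common kernel of the two maps leaving $V_s$ and $V^1_s$ is the sum of the images of the two maps arriving there.

The sum over $W\supset U+V^1$ is $1$ if $U+V^1=V$ and zero otherwise. So we need $V^0+V^1=V$, and we are left with the sum of $\mu(U)$ over all $U\subset V^0$ with $U+(V^0\cap V^1)=V^0$. By Weisner's theorem \cite[Corollary~3.9.3]{Sta12}, a finite lattice satisfies $\sum_{U\vee U'=\hat1}\mu(\hat0,U)=0$ for each fixed $U'\neq\hat0$. Hence the inner sum in \eqref{eq:triple} is $\mu(V^0)$ if $V=V^0\oplus V^1$, and zero otherwise. In the first case $E$ is the direct sum of $V^0$, with zero differential, and $E'=A\oplus V^1\oplus B$. The sum over $V^0$ contributes the factor~$\KK_T$.

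It remains to classify the $E'$ up to isomorphisms fixing $A$ and~$B$. Let $\xi_p$ be the composite along the side starting at~$p$. It maps $A_p$ to the space $B$ at the successor of $p$ on~$q_0$. By nilpotency, $V^1$ is generated by~$A$, and each non-zero element of $V^1_s$ has non-zero image in $B$ under some composite. The composites from $A$ to $V^1_s$ and from $V^1_s$ to $B$ correspond to the two occurrences of $s$, say on the sides starting at $p$ and~$p'$. Entering by one occurrence and leaving by the other gives zero, since $d^2=0$. Therefore $V^1_s\cong\im\xi_p\oplus\im\xi_{p'}$ canonically.

Thus $E'$ is obtained by placing a copy of $\im\xi_p$ on each edge of the side starting at~$p$, with the evident maps. Every family $\xi$ arises, and it determines $E'$ up to unique isomorphism. Each corner on this side has rank $\rk\xi_p$, so by \eqref{eq:side} the monomial of $E'$ is $\iota(x^{\alpha+\beta-\sum\rk(\xi_p)\kappa_p})$. Comparing with \eqref{eq:starxi}, we see that \eqref{eq:triple} equals $\KK_T\,\iota(x^\alpha\star x^\beta)$.
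\end{proof}

\section{Wall-crossing and BPS-invariants}

In this section we assemble the proofs of the two theorems and then pass to the classical limit and to the twisted torus.

\subsection{The wall-crossing formulas}

\begin{proof}[Proof of Theorem~\ref{thm:collide}]
Let $\theta_1>\dots>\theta_n$ be the directions in $\Delta$ of the saddle connections of $q_0$ of width $\leq L$. They lie in the interior of~$\Delta$. If there are none, let $\theta_1$ be any interior direction. Partition $\Delta$ into intervals $\Delta_i$ with $\theta_i$ in the interior of~$\Delta_i$. All series below have only terms of non-negative width on~$q$, so congruences modulo width $>L$ may be multiplied.

Apply Proposition~\ref{prop:words} to the closure of $\Delta_i$ and Proposition~\ref{prop:factor} to the resulting graph~$G$. This shows that $\KK_G$ is congruent to $\bS^\sh_{>\Delta_i}\star\bS_{\Delta_i}(q)\star\bS^\sh_{<\Delta_i}$ with the factors of the cylinders $C\in\calC_0$ omitted. Such a class $\wh C$ has no ends, and it pairs to zero with the edges of~$G$, the corners, and the classes of~$\calC_0$. By \eqref{eq:star}, the commutative factor $1-x^{\wh C}$ can thus be moved in and out of this $\star$-product. Restoring these factors gives
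\begin{equation}\label{eq:one}
\bS^\sh_{>\Delta_i}\star\bS_{\Delta_i}(q)\star\bS^\sh_{<\Delta_i}\equiv\Psi(y_i),\qquad y_i=\KK_{\theta_i}(q_0)_{\leq2L}.
\end{equation}
The truncation is harmless, because the widths of the finitely many elements of $G_0$ and $\calC_0$ change by a factor $1+o(1)$.

The same two propositions show that $\KK_T$ is the clockwise product of all short factors. Hence $\KK_T=\bS^\sh_{>\Delta_{i+1}}\star\bS^\sh_{<\Delta_i}$. Multiply the congruences \eqref{eq:one} for $i=1,\dots,n$, inserting $\KK_T^{\star-1}$ between consecutive ones. The left hand side telescopes, and Proposition~\ref{prop:contract} gives
\[
\bS^\sh_{>\Delta}\star\bS_\Delta(q)\star\bS^\sh_{<\Delta}\equiv\Psi(y_1\star\dots\star y_n).
\]
The polynomial $y_1\star\dots\star y_n$ differs from $\bS_\Delta(q_0)_{\leq L}$ by finitely many terms of width $>L$ on~$q_0$. Their images under $\iota$ have width $>L$ once $q$ is close enough to~$q_0$.
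\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $t_0\in[0,1]$. By hypothesis there is a positive $L>w_{t_0}(\gamma)$ such that $q_{t_0}$ has no saddle connection of width $\leq L$ with direction in~$\partial\Delta$. Within a stratum each cluster is a single point, there are no short saddle connections, and $\iota$ is the parallel transport. So for $t$ near $t_0$, Theorem~\ref{thm:collide} reads
\begin{equation}\label{eq:local}
\bS_\Delta(q_t)\equiv\bS_\Delta(q_{t_0})_{\leq L}\quad\text{modulo }w_t>L.
\end{equation}
Since $w_t(\gamma)<L$ for $t$ near~$t_0$, the coefficient of $x^\gamma$ is locally constant, hence constant.
\end{proof}

\subsection{The classical limit}

We call a series \emph{regular} if its coefficients have no pole at $\LL=1$. As $N_r(a,b)$ is divisible by $(\LL-1)^r$ and $N_1(a,b)=(\LL^a-1)(\LL^b-1)/(\LL-1)$, expanding \eqref{eq:star} to first order gives \eqref{eq:poisson}. So the series $f/(1-\LL)$, with $f$ regular and all terms of positive width, form a pro-nilpotent Lie algebra $\mathfrak g$ under the $\star$-commutator. The map $f/(1-\LL)\mapsto f|_{\LL=1}$ is a Lie algebra homomorphism for the bracket \eqref{eq:poisson}.

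\begin{proof}[Proof of Corollary~\ref{cor:classical}~i)]
Write $\KK=\KK_\theta$ and define $R(y)=(y\star\KK)/\KK$, where we divide using the commutative product. We claim that $R$ preserves regularity. The number $N_r(a,b)$ is a polynomial in $\LL$ and $\LL^b$ and vanishes for $r>a$. So left $\star$-multiplication by $x^\alpha$ is a finite $\ZZ[\LL]$-linear combination of operators $x^\beta\mapsto\LL^{l(\beta)}x^{\alpha'+\beta}$ with $\alpha'\in\Lambda$ and $l\in\Hom(\Lambda,\ZZ)$. By \eqref{eq:K} and \eqref{eq:phi}, the substitution $x^\beta\mapsto\LL^{l(\beta)}x^\beta$ multiplies $\KK$ by a regular series. This proves the claim. Since $R-\mathrm{id}$ raises widths by a definite amount, $R$ is invertible and $R^{-1}$ preserves regularity too.

The operator $Dx^\gamma=w(\gamma)x^\gamma$ is a derivation for both products, and $D\KK/\KK\in\mathfrak g$ by \eqref{eq:phi}. For $F=\log_\star\KK$ we obtain
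\[
\sum_{n\geq0}\frac{(\operatorname{ad}F)^n}{(n+1)!}\,DF=(D\KK)\star\KK^{\star-1}=R^{-1}(D\KK/\KK)\in\mathfrak g.
\]
Induction on the width shows that $F\in\mathfrak g$. Consequently $\log_\star\bS_\Delta\in\mathfrak g$, and its reduction at $\LL=1$ is the logarithm of the clockwise product of the $\exp(H_\theta)$. The congruence \eqref{eq:local} passes to logarithms and to their reductions, and we conclude as in the proof of Theorem~\ref{thm:main}.
\end{proof}

\subsection{Simple zeros and simple poles}

Suppose now that $n_z\in\{1,3\}$ for all cone points. Collapsing the boundary circles of $\Sigma$ gives the canonical cover, punctured at the higher order poles. Let $\Gamma$ be its anti-invariant homology with the intersection form $\langle\cdot,\cdot\rangle$. Each cone point has a single preimage, so there is a map $\Lambda\to\Gamma$, $\gamma\mapsto\bar\gamma$, and it kills the~$\kappa_p$.

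Adjoin $v^{1/2}$ with $v^2=\LL$. The \emph{quantum torus} has the basis $y_\gamma$, $\gamma\in\Gamma$, and the product $y_\alpha y_\beta=v^{-\langle\alpha,\beta\rangle}y_{\alpha+\beta}$. At $v=-1$ it becomes the coordinate ring of the twisted torus. The commutator divided by $1-\LL$ becomes $\{y_\alpha,y_\beta\}=\langle\alpha,\beta\rangle y_\alpha y_\beta$, which is the bracket of \cite[Section~3.1]{HM25}.

\begin{proof}[Proof of Corollary~\ref{cor:classical}~ii)]
We first note that
\[
2(\alpha,\beta)=\langle\bar\alpha,\bar\beta\rangle+\sum_p(\alpha_p\beta_p+\alpha_p\beta_{p^+}-\alpha_{p^+}\beta_p).
\]
This is clear if $\partial\alpha=\partial\beta=0$. If one argument is a class $\kappa_p$, it follows from \eqref{eq:kappa} and $p^{+++}=p$. Since all $n_z$ are odd, these two kinds of classes span $\Lambda\otimes\mathbb Q$.

Half of the part of the sum belonging to $z$ is a form on $\ZZ^{n_z}$ satisfying \eqref{eq:kappa}. By Proposition~\ref{prop:assoc} it defines a $\star$-algebra $\calB_z$ of polynomials in variables~$u_p$, one for each prong at~$z$. The displayed identity says that $x^\gamma\mapsto y_{\bar\gamma}\prod_pu_p^{\gamma_p}$ is a homomorphism to the tensor product of the quantum torus and the~$\calB_z$. We compose it with characters $\chi_z$ of the~$\calB_z$. By triangularity with respect to the degree, the ordered $\star$-monomials in the $u_p$ form a basis of~$\calB_z$.

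At a simple zero, $\calB_z$ is therefore presented by the three relations
\[v\,u_p\star u_{p^+}-v^{-1}u_{p^+}\star u_p=v^2-1,\]
and we may put $\chi_z(u_p)=v^{1/2}$. From $u_p\star u_p^a=v^{-a}u_p^{a+1}$ and $u_{p^+}^b\star u_p^a=v^{ab}u_p^au_{p^+}^b$ we get
\[\chi_z(u_p^au_{p^+}^b)=v^{(a-b)^2/2}.\]
At a simple pole, $\calB_z$ is freely generated by one element $u$, and we put $\chi_z(u)=2v^{1/2}$. From $u\star u^d=v^{-d}(u^{d+1}+(\LL^d-1)u^{d-1})$ we get
\[\chi_z(u^d)=v^{d^2/2}h_d,\qquad h_0=1,\quad h_{d+1}=2h_d+(\LL^{-d}-1)h_{d-1}.\]

The resulting homomorphism $\rho$ to the quantum torus preserves widths and has coefficients in $\ZZ[v^{\pm1/2}]$. It thus extends to completions and specializes at $v=-1$. Applying it to \eqref{eq:local} shows that Theorem~\ref{thm:main} and~i) hold for the images.

It remains to compute $\rho(\KK_\theta)$ for a rank one direction. All classes involved commute. So $\rho(\KK_\theta)$ is the product of the factors $1-y_{C}$ of the cylinders and of one factor for each connected component of the union of the saddle connections. By the classification in \cite[Section~6.2]{HM25} and \cite{KW24}, the possible components are those in the table. In the last row the two edges have the same class. We write $y$ for the monomial of an edge and put $\EE(y)=\sum_dv^{d^2}y^d/(\LL)_d=\phi(-vy)^{-1}$.
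\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|l|l}
\text{component}&\text{factor}&\text{value}\\\hline
\text{one edge, two zeros}&\sum v^{d^2}y^d/(\LL)_d&\EE(y)\\
\text{one edge, a zero and a pole}&\sum v^{d^2}h_d\,y^d/(\LL)_d&\EE(y)^2\\
\text{one edge, two poles}&\sum v^{d^2}h_d^2\,y^d/(\LL)_d&\EE(y)^4\phi(y^2)\\
\text{one closed edge}&\sum y^d/(\LL)_d&\phi(y)\\
\text{two edges joining two zeros}&\sum v^{(a-b)^2}y^{a+b}/((\LL)_a(\LL)_b)&\EE(y)^2\phi(y^2)
\end{array}
\]

For the second and third rows put $Q=\LL^{-1}$ and $r=-y/v$, so that $v^{d^2}y^d/(\LL)_d=r^d/(Q)_d$. The $h_d$ are the values at $1$ of the Rogers--Szeg\H{o} polynomials in base~$Q$. They satisfy
\[
\sum_d\frac{h_dr^d}{(Q)_d}=\phi_Q(r)^2,\qquad\sum_d\frac{h_d^2r^d}{(Q)_d}=\frac{\phi_Q(r)^4}{\phi_Q(r^2)},
\]
see the examples in \cite[Chapter~3]{And76}, and $\phi_Q(r)=\phi(\LL r)^{-1}$ by \eqref{eq:phi}. In the last row we sum over $a$ and use \eqref{eq:phi} to get
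\[
\EE(y)\sum_b\frac{1}{(\LL)_b}\prod_{i=0}^{b-1}(y^2+vy\LL^i)=\EE(y)\,\frac{\phi(y^2)}{\phi(-vy)}
\]
by the $q$-binomial theorem.

At $v=-1$, the series $(1-\LL)\log\EE(y)$, $(1-\LL)\log\phi(y)$ and $(1-\LL)\log(1-y)$ become $-\Li_2(y)$, $\Li_2(y)$ and~$0$. The components in the last three rows are exactly the boundary components of cylinders, and there the argument of $\phi$ is the monomial of the cylinder. This gives the stated values of~$\Omega$.
\end{proof}

The exponential of $-\sum\Omega(\gamma)\Li_2(y_\gamma)$ acts by $y_\alpha\mapsto y_\alpha\prod(1-y_\gamma)^{\Omega(\gamma)\langle\gamma,\alpha\rangle}$, which is the BPS-automorphism of \cite{HM25}. The last example shows why we had to leave the twisted torus in general.

\begin{example}\label{ex:triple}
Take a planar tree with one vertex of valence five and two of valence three. Join the first to the others by finite edges $e_1,e_2$ that are not adjacent in the cyclic order, and let the remaining edges be infinite. Gluing in seven half-planes gives a polynomial differential with a triple zero and two simple zeros. The edges $e_1,e_2$ are horizontal saddle connections that enclose the angles $2\pi$ and~$3\pi$.

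All nearby surfaces in the stratum are CAT(0), and $e_1\cup e_2$ is a geodesic on them. So $e_1$ and $e_2$ are the only saddle connections, and their directions can occur in either order. A wall-crossing formula with one fixed factor for each of them forces these two factors to commute. But their lifts to the canonical cover meet exactly once and transversally, so $\langle\bar e_1,\bar e_2\rangle=\pm1$. For non-zero power series $f_1,f_2$ without constant term, the elements $\exp f_i(y_{\bar e_i})$ then do not commute, as the bracket of the leading terms shows. In $\calA$, on the other hand, $x^{a\wh e_1}$ and $x^{b\wh e_2}$ do commute, because no corner joins the two edges.
\end{example}

\end{document}
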